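\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Elimination of the deepest singular fibers and a linear bound for the
stable map complexity in dimensions at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of dimension $n$. A component of a fiber of a
generic map $M\rightarrow\R^{p}$ is called rigid if its singularities have total
codimension $p$. We prove that, for $n>p$ and $3p\geq2n+3$, the elimination of
rigid components is a cobordism problem: surgeries of codimension at least
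$n-p+2$ never force new ones. We apply this to the higher dimensional form of
the question, left open by Costantino and Thurston, whether the stable map
complexity is linear in the volume. If $n\geq6$, and $M$ is oriented, has bounded
geometry, and either is spin or has a non-spin universal covering, then $M$ has a
generic map to $\R^{n-1}$ with at most $C_{n}\vol(M)$ rigid components.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed smooth manifold of dimension $n$ and let $n>p$. Let
$f:M\rightarrow\R^{p}$ be generic in the sense of Thom and Mather (see Section 2).
Every critical point $x$ has a codimension $\kappa(x)\geq1$, measured in the
target. It is $1$ for a fold and $2$ for a cusp. The sum of $\kappa(x)$ over the
critical points on a connected component of a fiber is at most $p$. We call the
component \textit{rigid} if the sum is equal to $p$. The basic example is a
component passing through $p$ fold points. Let $c(f)$ be the number of rigid
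components, which is finite. Let $c(M)$ be the minimum of $c(f)$ over all generic
maps $f:M\rightarrow\R^{n-1}$.

For orientable $3$-manifolds, the components with two fold points have been
studied closely. Saeki [S1] proved that they can be avoided exactly on graph
manifolds. Their least number, suitably weighted, is the stable map complexity of
Ishikawa and Koda [IK]. By the work of Costantino and Thurston [CT] and by [IK],
the complexity of a hyperbolic $3$-manifold lies between constant multiples of
$\vol(M)$ and of $\vol(M)^{2}$. Whether a linear upper bound holds is left open
there. Gromov [G2] gave lower bounds in all dimensions, in terms of the simplicial
volume, for the number of deepest singular fibers of maps from hyperbolic
$n$-manifolds to $(n-1)$-manifolds. Characteristic numbers also force rigid
components: Saeki and Yamamoto [SY] expressed the signature of a $4$-manifold as a
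signed count of one type of them. We know of no earlier general linear upper bound
in any dimension $n\geq3$.

The homotopy principles for singularities, such as those in [E] and [G1], concern
conditions on the jet at a single point. They do not control which critical
points lie on a common component of a fiber. For conditions of this global kind
there are cobordism theories ([RS], [S2], [K]), in which the source manifold is
allowed to change. Our first theorem allows one to return to the given manifold.

We write $f\preceq f^{\prime}$ if there is an injection from the set of rigid
components of $f$ into that of $f^{\prime}$ such that the germs of $f$ and
$f^{\prime}$ along corresponding components are $C^{\infty}$ equivalent.

\begin{theorem}
Let $n>p$ and $3p\geq2n+3$. Let $W$ be a compact manifold whose boundary is the
disjoint union of a connected $n$-manifold $M$ and a possibly empty $n$-manifold
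$M^{\prime}$. Assume that the pair $(W,M)$ is $(n-p+1)$-connected.

Then for every generic map $f^{\prime}:M^{\prime}\rightarrow\R^{p}$ there is a
generic map $f:M\rightarrow\R^{p}$ with $f\preceq f^{\prime}$.
\end{theorem}

The assumption on $W$ holds when $M$ is obtained from $M^{\prime}$ by surgeries of
codimension at least $n-p+2$. In particular, for $n\geq6$, surgeries of
codimension at least $3$ do not increase $c(M)$. The theorem applies equally to
the number of rigid components of any prescribed types.

The linear bound is obtained from this theorem. Let $p_{I}[M]$ denote the
Pontryagin numbers of $M$.

\begin{theorem}
For each $n\geq6$ there is a constant $C_{n}$ with the following properties. Let
$M$ be a closed connected oriented $n$-manifold which either is spin or has a
non-spin universal covering.

$(1)$ If $M$ has a Riemannian metric with sectional curvatures in $[-1,1]$ and
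injectivity radius at least $1$, then
\[
c(M)\leq C_{n}\vol(M).
\]

$(2)$ If $M$ is simply connected, then $c(M)\leq C_{n}(1+\sum_{I}|p_{I}[M]|)$. If
in addition $M$ is null-cobordant, as a spin manifold when it is spin and as an
oriented manifold otherwise, then $c(M)=0$.
\end{theorem}

By rescaling, (1) gives $c(M)\leq C(n,\varepsilon)\vol(M)$ for all closed spin
hyperbolic $n$-manifolds of injectivity radius at least $\varepsilon$. It also
shows that $c$ grows at most linearly with the degree on the finite coverings of a
manifold as in the theorem. Our method does not decide the question in dimensions
$3$, $4$ and $5$. Nor does it give (1) for non-orientable manifolds, or for
non-spin manifolds with spin universal covering, although Theorem 0.1 holds for
both (see Remark 6.4).

Three ideas in the proof of Theorem 0.2 come from elsewhere. The use of surgery in
codimension $3$ together with cobordism follows Gromov and Lawson [GL]. The
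projection of the double of a punctured manifold onto a spine is familiar from the
shadows of Turaev ([T], [CT]). Perturbing a map in a bounded number of steps, each
on a family of disjoint balls, is a device used by Donaldson [D].

Section 1 fixes the notations, and Section 2 collects the properties of generic
maps. In Section 3 we deduce Theorem 0.1 from two statements, Theorems 3.1 and
3.2. The first removes the unwanted rigid components at the price of changing $M$
by surgeries on spheres of low dimension. The second allows us to undo the change.
Section 4 contains two lemmas, which are used in Section 5 to prove these
statements. Theorem 0.2 is proved in Section 6.

\section{Notations}

Manifolds and maps are of class $C^{\infty}$ unless otherwise stated. The set of
critical points of a map $f$ is denoted by $\Sigma(f)$. We put $d=n-p$. In
Sections 3, 4 and 5 we assume the inequalities of Theorem 0.1, which read
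\begin{equation}
d\geq1,\qquad p\geq2d+3.
\end{equation}

A surgery of dimension $j$ is a surgery on an embedded $j$-sphere with a framing
of its normal bundle. Its trace is a cobordism with a single handle, of index
$j+1$. We use the following theorem of Wall [W, Theorem 3].

\smallskip

(W) Let $X$ be a compact connected cobordism and $\partial_{0}X$ one of its ends.
If $(X,\partial_{0}X)$ is $r$-connected and $r\leq\dim X-4$, then $X$ is obtained
from a collar of $\partial_{0}X$ by attaching handles of index greater than $r$.

\smallskip

We denote the half space $\R^{p}\times[0,\infty)$ by $H$ and its last coordinate by
$t$. We fix a smooth function $\phi:\R\rightarrow[0,1]$ with $\phi=0$ on
$(-\infty,0]$, $\phi=1$ on $[1,\infty)$ and $\phi^{\prime}>0$ on $(0,1)$.

\section{Generic maps}

We recall the facts that we need from Thom--Mather theory ([GWPL, Chapters I and
IV], [M2]; see also [dPW]). Let $f:X\rightarrow Y$ be a proper map with
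$\dim X>\dim Y$. We call $f$ \textit{generic} if the following holds for every
$y\in Y$. The set $\Sigma(f)\cap f^{-1}(y)$ is finite, and the multigerm of $f$ at
this set is induced from a stable multigerm by an embedding of $(Y,y)$ which is
transverse to the canonical stratification of its target. These are the
multitransverse maps of the theory. They are topologically stable, and in the nice
dimensions they are the $C^{\infty}$ stable maps.

\smallskip

(G1) Let $f$ be generic. The germ of $f$ at a critical point $x$ determines a germ
of a submanifold $Y_{x}$ of $Y$ at $f(x)$, whose codimension we denote by
$\kappa(x)$. We have $\kappa(x)\geq1$, with equality exactly for folds. For each
$y$, the germs $Y_{x}$ with $x\in\Sigma(f)\cap f^{-1}(y)$ are in general position.
Their intersections are the germs of the strata of a Whitney stratification of
$Y$. For a stratum $A$, the sets $f^{-1}(A)\cap\Sigma(f)$ and
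$f^{-1}(A)\setminus\Sigma(f)$ are submanifolds, called the \textit{source strata}.
They are mapped to $A$ by a local diffeomorphism and by a submersion respectively.

(G2) Conversely, a proper map is generic if each fiber contains only finitely many
critical points, the germs at these points are germs of generic maps, and the
corresponding $Y_{x}$ are in general position.

(G3) Let $Y^{\prime}$ be a submanifold of $Y$. If $f$ is generic and $Y^{\prime}$ is
transverse to the strata, then $f:f^{-1}(Y^{\prime})\rightarrow Y^{\prime}$ is
generic. Its critical points are those of $f$ lying over $Y^{\prime}$, with the same
values of $\kappa$. Conversely, if a proper map $f$ is transverse to $Y^{\prime}$ and
this restriction is generic, then $f$ is generic over a neighborhood of
$Y^{\prime}$, and $Y^{\prime}$ is transverse to the strata. In particular, a smooth
family of generic maps $f_{z}$ of a closed manifold gives a generic map
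$(x,z)\mapsto(f_{z}(x),z)$.

(G4) The generic maps are open and dense among the proper maps. If a map is
already generic over a neighborhood of a closed subset of $Y$, then it need not be
changed over that subset.

\smallskip

Let $f$ be generic. A set of critical points in one fiber is called \textit{full}
if the sum of $\kappa$ over it is $\dim Y$. By (G1) the full sets correspond
bijectively to the points of the $0$-dimensional strata. A component of a fiber is
rigid if and only if it contains a full set.

\begin{lemma}
Let $X$ be closed. The number of full sets is finite and locally constant on the
space of generic maps $X\rightarrow\R^{p}$.
\end{lemma}

\begin{proof}
Finiteness follows from the local finiteness of the stratification. By (G4) a
generic map is joined to every sufficiently close map by a segment $f_{s}$ of
generic maps, $s\in[0,1]$. By (G3) all strata of the map
$(x,s)\mapsto(f_{s}(x),s)$ are transverse to the slices $\R^{p}\times s$. Hence
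there are no $0$-dimensional strata, and the $1$-dimensional ones form a compact
covering space of $[0,1]$.
\end{proof}

\begin{lemma}
Let $X$ be closed, let $Y$ be a connected, noncompact, stably parallelizable
$p$-manifold, and let $f:X\rightarrow Y$ be generic. Then there is an immersion
$\iota:Y\rightarrow\R^{p}$ such that $\iota\circ f$ is generic and has the same
rigid components as $f$.
\end{lemma}

\begin{proof}
Since $Y$ has the homotopy type of a complex of dimension less than $p$, it is
parallelizable. Hence it has an immersion $\iota$ into $\R^{p}$ by [Hi]. By the
multijet transversality theorem we may assume that $\iota$ maps the strata of $Y$
in general position. Then $\iota\circ f$ is generic by (G2). The fibers of $\iota$
are discrete, so the fibers of $f$ and of $\iota\circ f$ have the same components.
\end{proof}

\section{Reduction to surgeries of low dimension}

\begin{theorem}
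Let $W$, $M$, $M^{\prime}$ and $f^{\prime}$ be as in Theorem 0.1. Then there are a
closed $n$-manifold $M^{\prime\prime}$ and a generic map
$f^{\prime\prime}:M^{\prime\prime}\rightarrow\R^{p}$ with the following properties.

$(3.1.1)$ $f^{\prime\prime}\preceq f^{\prime}$.

$(3.1.2)$ $M$ is obtained from $M^{\prime\prime}$ by finitely many surgeries of
dimensions $j$ with $0\leq j\leq d+1$.
\end{theorem}

\begin{theorem}
Let $f_{0}:M_{0}\rightarrow\R^{p}$ be a generic map of a closed $n$-manifold. Let
$M_{1}$ be obtained from $M_{0}$ by a surgery of dimension $j$ with
$0\leq j\leq d+1$. Then there is a generic map $f_{1}:M_{1}\rightarrow\R^{p}$ with
$f_{1}\preceq f_{0}$.
\end{theorem}

Both theorems are proved in Section 5.

\begin{proof}[Proof of Theorem 0.1]
Start with the map $f^{\prime\prime}$ of Theorem 3.1, and apply Theorem 3.2 to each
of the surgeries in (3.1.2). We obtain a generic map $f:M\rightarrow\R^{p}$ with
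$f\preceq f^{\prime\prime}\preceq f^{\prime}$.
\end{proof}

\section{Lemmas}

The first lemma provides a neighborhood of a graph whose boundary is transverse to
a given stratification.

\begin{lemma}
Let $H$ have a Whitney stratification which is a product with $[0,3\tau]$ on
$\{t\leq3\tau\}$. Let $G$ be a compact union of strata of dimension at most $1$,
every component of which meets $\partial H$. Let $U$ be a bounded neighborhood of
$G$. Then there is a continuous function $\rho:H\rightarrow[0,1]$ such that

$(4.1.1)$ $\rho^{-1}(0)=G\cup\partial H$, $\rho$ is smooth off this set, and
$\rho=\phi(t/\tau)$ outside $U$,

$(4.1.2)$ on $\{0<\rho<1\}$, the restriction of $\rho$ to each stratum is a
submersion,

$(4.1.3)$ $\rho^{-1}(1/2)$ is connected and noncompact,

$(4.1.4)$ there is an arbitrarily small $\delta>0$ such that, on the strata of
dimension at most $1$ not contained in $G$, $\rho$ is equal to
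\[
\psi=\phi(t/\tau)\prod_{v}\phi(r_{v}),\qquad r_{v}(y)=|y-v|^{2}/\delta^{2},
\]
where $v$ runs over the points of the $0$-dimensional strata in $G$.
\end{lemma}

\begin{proof}
Choose $\delta$ so small that the balls $B(v,2\delta)$ are disjoint and lie in
$U\cap\{t>2\tau\}$. By the Whitney condition (b) we may assume that $r_{v}$ is a
submersion on each stratum in $B(v,2\delta)\setminus v$. Then $\psi$ is a
submersion on each stratum in $\{0<\psi<1\}$.

Let $H^{\prime}$ be $H$ with the points $v$ removed. For each $1$-dimensional stratum
$e\subset G$, choose a tubular neighborhood $T_{e}\subset H^{\prime}\cap U$ with
projection $\pi_{e}$ and squared fiber norm $\rho_{e}$. By [M1, Sections 6 and 7]
we may require that $\pi_{e}$ preserves $r_{v}$ in $B(v,3\delta/2)$ and preserves $t$
in $\{t<2\tau\}$. After shrinking the $T_{e}$ we have the following properties:

(i) the $T_{e}$ are disjoint and meet no other strata of dimension at most $1$,

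(ii) $\psi\circ\pi_{e}=\psi$ on $T_{e}$,

(iii) $(\pi_{e},\rho_{e})$ is a submersion on each stratum in $T_{e}\setminus e$.

\noindent Multiplying $\rho_{e}$ by a positive function of $\pi_{e}$, we may also
assume that $\{\rho_{e}\leq1\}$ is a disk bundle over $e$ and is closed in
$H^{\prime}$. Extend $\phi(\rho_{e})$ by $1$ outside $T_{e}$, and put
$\rho=\psi\prod_{e}\phi(\rho_{e})$.

This function is continuous at the points $v$, since $0\leq\rho\leq\psi$.
Properties (4.1.1) and (4.1.4) are clear. Suppose that $0<\rho(y)<1$. If
$0<\rho_{e}(y)<1$ for some $e$, then (4.1.2) at $y$ follows from (ii) and (iii).
Otherwise $\rho$ and $\psi$ have the same value and differential at $y$, and
(4.1.2) holds again.

The set $\{\rho<1\}$ is the union of the strip $\{t<\tau\}$, the balls $B(v,\delta)$
and the tubes $\{\rho_{e}<1\}$. It is connected by the assumption on $G$. It remains
connected after we remove $\partial H$ and the set $G$, which has codimension at
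least $2$. By (4.1.1) and (4.1.2), $\rho:\{0<\rho<1\}\rightarrow(0,1)$ is a trivial
fiber bundle with noncompact fiber. This proves (4.1.3).
\end{proof}

The second lemma places a surgery sphere in a submanifold of codimension $2$ which
is a union of fibers.

\begin{lemma}
Let $f:M\rightarrow\R^{p}$ be a generic map of a closed $n$-manifold, and let
$S\subset M$ be a framed $j$-sphere with $0\leq j\leq d+1$. After an isotopy of the
framed sphere, there is a map $h:\R^{p}\rightarrow\R^{2}$, equal to a nonzero
constant outside a compact set, such that

$(4.2.1)$ $0$ is a regular value of the restriction of $h$ to every stratum,

$(4.2.2)$ $f|S$ is a null-homotopic map into $L=h^{-1}(0)$,

$(4.2.3)$ the framing of $S$ is the sum of a framing of $S$ in $N=f^{-1}(L)$ and
the framing of $N$ in $M$ determined by $h\circ f$.
\end{lemma}

\begin{proof}
We first put $S$ in general position. By (G1) the set
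$\{(x,x^{\prime})\mid f(x)=f(x^{\prime})\}$ is a finite union of submanifolds of
dimension at most $p+2d=2n-p$. The set of vectors in $TM$ killed by $df$ also lies
in a countable union of submanifolds of dimension at most $2n-p$. This is clear
over the regular points. Over a critical source stratum of dimension $a$, compose
$f$ with a local projection onto the target stratum. We see that the kernel of $df$
lies locally in a subbundle of rank $n-a$, whose total space has dimension $n$.

Since $2j<p$, we may therefore assume that $f|S$ is an embedding. We may also
assume that $S$ is transverse to all source strata. Put $C=f(S)$.

The critical source strata have codimension at least $d+1$ in $M$. Hence
$S\cap\Sigma(f)$ is a finite set $\{x_{1},\ldots,x_{k}\}$, which is empty unless
$j=d+1$. Each $x_{i}$ is a fold point, and the stratum $A_{i}$ through $f(x_{i})$ is
a hypersurface with tangent space $df(T_{x_{i}}M)$. At all points other than the
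$f(x_{i})$, the sphere $C$ is transverse to the strata.

By (1.1) we have $2p>3(j+1)$. So $C$ is unknotted by [Ha], and bounds an embedded
disk $\Delta$. Let $w$ be the section of the normal bundle $\nu_{C}$ of $C$ which
points into $\Delta$. By rotating $\nu_{C}$ near the $f(x_{i})$, we may arrange that
$w$ is transverse to $A_{i}$ at $f(x_{i})$. The side of $A_{i}$ to which it points may
be prescribed for each $i$. Now $\Delta$ is transverse to the strata along $C$.

The normal bundle of $\Delta$ is trivial and has rank $p-j-1\geq2$. Hence there is
a map $h$ which vanishes on $\Delta$, has $0$ as a regular value, and is a nonzero
constant outside a compact set. By the Whitney condition (a), property (4.2.1)
holds near $C$. A small perturbation away from $C$ makes it hold everywhere. This
changes $L$ by an isotopy fixing $C$, so (4.2.2) holds as well. By (G1), $0$ is a
regular value of $h\circ f$.

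In the given framing of $S$, the framing of $N$ is a map from $S$ to the Stiefel
manifold $V_{2}(\R^{n-j})$. If this map is null-homotopic, then (4.2.3) holds after a
homotopy of the framing of $S$. The Stiefel manifold is $(n-j-3)$-connected, so we
are done if $2j\leq n-3$. By (1.1) the only remaining case is $(n,p,j)=(6,5,2)$.

In this case we use the choice of the sides. Orient the normal bundles $\nu_{S}$
and $\nu_{C}$, which have ranks $4$ and $3$. Let $\alpha:\nu_{S}\rightarrow\nu_{C}$ be
induced by $df$. The normal bundle of $S$ in $N$ is the plane bundle
\[
E=\operatorname{Ker}(\nu_{S}\rightarrow\nu_{C}/\R w),
\]
oriented as this kernel. Define a section $\lambda$ of $E^{\ast}$ by
$\alpha(e)=\lambda(e)w$. It vanishes exactly at the points $x_{i}$, and there
$E=\operatorname{Ker}\alpha$. Its derivative at $x_{i}$ is the intrinsic derivative
\[
T_{x_{i}}S\rightarrow\operatorname{Hom}(\operatorname{Ker}\alpha,
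\operatorname{Cok}\alpha)\cong
\operatorname{Hom}(\operatorname{Ker}df,\operatorname{Cok}df),
\]
with the cokernel trivialized by $w$. This is an isomorphism, because $S$ is
transverse to the fold locus. Thus the Euler number of $E$ is a sum of $k$ signs.
Since $E$ is stably trivial, $k$ is even.

Moving $w$ to the other side of $A_{i}$ multiplies the derivative by a negative
number, which does not change the sign of its determinant. It also reverses the
orientation of $E_{x_{i}}$. Hence it reverses the $i$-th sign. We choose the sides so
that the Euler number vanishes. Then $E$ is trivial, and (4.2.3) follows from
$\pi_{2}(O(4))=0$.
\end{proof}

\section{Proofs of Theorems 3.1 and 3.2}

\begin{proof}[Proof of Theorem 3.1]
Put $\widehat{W}=W\cup(M^{\prime}\times[1,\infty))$, and choose any generic map
$g:M\rightarrow\R^{p}$. By (G3) and (G4) there are $\tau>0$ and a proper generic map
$F:\widehat{W}\rightarrow H$ which is $g\times\id$ on a collar of $M$ over
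$\{t\leq3\tau\}$, and is $f^{\prime}\times\id$ over $\{t\geq1-\tau\}$.

In $\{t\geq1-\tau\}$ the strata of dimension at most $1$ are the vertical rays over
the points of the $0$-dimensional strata of $f^{\prime}$. We refine the stratification
by making the points of these rays at height $1$ into strata. Let $G_{1}$ be the
union of all strata of dimension at most $1$ contained in $\{t\leq1\}$. Let $G$ be the
union of the components of $G_{1}$ which meet $\partial H$. Take $\rho$ as in Lemma
4.1, with $U\subset\{t<2\}$ disjoint from $G_{1}\setminus G$ and from the rays above
$G_{1}\setminus G$. Put
\[
Y=\rho^{-1}(1/2),\qquad M^{\prime\prime}=F^{-1}(Y),\qquad Z=F^{-1}(G).
\]

By (4.1.2) and (G3), $M^{\prime\prime}$ is a closed $n$-manifold and
$F:M^{\prime\prime}\rightarrow Y$ is generic. Its rigid components lie over the
points where $Y$ meets the $1$-dimensional strata. We have $\rho=0$ on $G$. We have
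$\rho=1$ on $G_{1}\setminus G$, because this set is disjoint from $U$ and from
$\{t\leq3\tau\}$. So these points lie on the rays in $\{t>1\}$, and by (4.1.4), with
$\delta$ small, there is at most one on each ray.

Near such a point $Y$ is transverse to the vertical direction, and therefore
projects diffeomorphically to $\R^{p}$. This identifies
$F:M^{\prime\prime}\rightarrow Y$ with $f^{\prime}$ over a neighborhood of the point.
The manifold $Y$ is a two-sided hypersurface in $\R^{p+1}$, so it is stably
parallelizable. By (4.1.3) and Lemma 2.2 we obtain a map $f^{\prime\prime}$
satisfying (3.1.1).

We now prove (3.1.2). By (G1) and (4.1.2), $\rho\circ F$ is a proper submersion over
$(0,1)$. For $0<\varepsilon<1$, let $V_{\varepsilon}=\{\rho\circ F\leq\varepsilon\}$.
This is a compact cobordism between $M$ and a copy of $M^{\prime\prime}$, and
\begin{equation}
V_{\varepsilon}\setminus(M\cup Z)\cong M^{\prime\prime}\times(0,\varepsilon].
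\end{equation}
The sets $V_{\varepsilon}$ form a basis of neighborhoods of $M\cup Z$. The compact
set $Z$ is a finite union of submanifolds of dimension at most $d+1$.

Since $d+1\leq n-3$, it follows from (W) that $W\cup(M^{\prime}\times[1,2])$ is
obtained from a collar $M\times[0,1]$ by attaching handles of index at least $d+2$.
Their cocores have codimension at least $d+2$. By general position we can move $Z$
off the cocore of the last handle, and then out of that handle. Repeating this for
each handle, we obtain an embedding of a neighborhood of $M\cup Z$ into
$M\times[0,1)$ which is the identity on $M=M\times0$. For small $\varepsilon$ we may
thus regard $V_{\varepsilon}$ as a submanifold of $M\times[0,1)$.

Let $X$ be the closure of the complement of $V_{\varepsilon}$ in $M\times[0,1]$. It is
a cobordism between $M\times1$ and $M^{\prime\prime}$, which is nonempty. By (5.1), $X$
is a deformation retract of $(M\times(0,1])\setminus Z$. The set $Z$ has codimension
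at least $p$. So a homotopy in $M\times(0,1]$ which compresses a disk of dimension at
most $p-2$ into $M\times1$ can be made to miss $Z$. Hence $(X,M\times1)$ is
$(p-2)$-connected.

Since $d\geq1$, we have $p-2\leq\dim X-4$. By (W), $X$ is obtained from $M\times1$ by
attaching handles of index at least $p-1$. Viewed from $M^{\prime\prime}$, these
handles have index at most $n+1-(p-1)=d+2$. The handles of index $0$ can be cancelled,
because $X$ is connected. This proves (3.1.2).
\end{proof}

\begin{proof}[Proof of Theorem 3.2]
Apply Lemma 4.2 to $f_{0}$ and the surgery sphere $S$. Let $D_{r}\subset\R^{2}$ be the
closed disk of radius $r$. After multiplying $h$ by a large constant, we have
identifications
\[
h^{-1}(D_{1})=L\times D_{1},\qquad(h\circ f_{0})^{-1}(D_{1})=N\times D_{1},
\]
in which every $L\times z$ is transverse to the strata. Here $f_{0}$ has the form
$(x,z)\mapsto(g_{z}(x),z)$, and all the maps $g_{z}:N\rightarrow L$ are generic by
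(G3).

Let $\mu:D_{1}\rightarrow D_{1}$ be a map which is the identity near $\partial D_{1}$
and is $0$ on $D_{3/4}$. Replace $g_{z}$ by $g_{\mu(z)}$. By (G3) the resulting map is
generic, and the sum of $\kappa$ on any fiber over $L\times D_{1}$ is at most
$\dim L=p-2$. Over $L\times D_{3/4}$ it is $g_{0}\times\id$.

Let $N^{\prime}$ be the result of the surgery of $N$ on $S$, with the framing given by
(4.2.3), and let $T$ be the trace. By (4.2.2), $g_{0}$ extends to a map
$T\rightarrow L$. By (G4) there are generic maps
\[
g^{\prime}:N^{\prime}\rightarrow L,\qquad\Phi:T\rightarrow L\times[1/4,1/2],
\]
such that $\Phi$ is $g^{\prime}\times\id$ over a neighborhood of $L\times1/4$ and is
$g_{0}\times\id$ over a neighborhood of $L\times1/2$. Form the manifold
\begin{equation}
(M_{0}\setminus(N\times\Int D_{1/2}))\cup(T\times S^{1})\cup
(N^{\prime}\times D_{1/4}).
\end{equation}

This manifold is $M_{1}$. Indeed, $T\times D^{2}$ is obtained from
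$N\times D^{2}\times[0,1]$ by attaching one $(j+1)$-handle along $S\times0$, with the
framing in (4.2.3). Hence the rest $(T\times S^{1})\cup(N^{\prime}\times D^{2})$ of its
boundary is the result of the given surgery on $N\times D^{2}$.

Identify $D_{1/2}\setminus\Int D_{1/4}$ with $[1/4,1/2]\times S^{1}$. On the three parts
of (5.2), define $f_{1}$ to be the modified map $f_{0}$, the map $\Phi\times\id_{S^{1}}$
and the map $g^{\prime}\times\id$ respectively. By (G3), $f_{1}$ is generic, and the sum
of $\kappa$ on any fiber over $L\times D_{1}$ is at most $p-1$. Over the complement of
$L\times D_{1}$ it coincides with $f_{0}$. Therefore $f_{1}\preceq f_{0}$.
\end{proof}

\section{Proof of Theorem 0.2}

Let $M$ be as in Theorem 0.2. We write $\Omega_{n}$ for spin bordism if $M$ is spin, in
which case we fix a spin structure, and for oriented bordism otherwise. Let
$\pi=\pi_{1}(M)$, and let $u:M\rightarrow B\pi$ be the classifying map. A constant is
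called \textit{uniform} if it depends only on $n$, and $C$ denotes various uniform
constants.

\begin{proof}[Proof of Theorem 0.2]
We take $p=n-1$, so that (1.1) means $n\geq6$. By Theorem 0.1 and Lemma 6.2 below,
\begin{equation}
c(M)\leq c(M^{\prime})\quad\text{whenever}\quad
[M^{\prime},u^{\prime}]=[M,u]\text{ in }\Omega_{n}(B\pi).
\end{equation}
The number $c$ is subadditive under disjoint union, since the images of the maps can
be moved apart.

The group $\Omega_{n}$ is finitely generated, and Pontryagin numbers determine its
elements up to torsion. Fix manifolds which represent a finite set of generators
and their inverses. Then $[M]\in\Omega_{n}$ is represented by a disjoint union $A$ of at
most $C(1+\sum_{I}|p_{I}[M]|)$ of them. Hence
\begin{equation}
c(A)\leq C\Bigl(1+\sum_{I}|p_{I}[M]|\Bigr).
\end{equation}
If $[M]=0$, we take $A=\emptyset$. When $\pi$ is trivial, (6.1) gives $c(M)\leq c(A)$.
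This proves (2).

Under the assumptions of (1), $\vol(M)$ has a uniform positive lower bound, and
$|p_{I}[M]|\leq C\vol(M)$ by Chern--Weil theory. Thus $c(A)\leq C\vol(M)$. Let
$M^{\sharp}$ be the manifold of Proposition 6.1 below. Map $M\sqcup(-M)$ to $B\pi$ by $u$
on the first part and by a constant map $\ast$ on the second. This map extends over the
$1$-handles which produce $M^{\sharp}$, and so does the orientation or the spin
structure. Therefore $M^{\sharp}\sqcup A$ represents
\[
[M,u]-[M,\ast]+[A,\ast]=[M,u].
\]
By (6.1) and Proposition 6.1 we obtain $c(M)\leq c(M^{\sharp})+c(A)\leq C\vol(M)$.
\end{proof}

\begin{proposition}
Let $M$ be a closed oriented Riemannian $n$-manifold with sectional curvatures in
$[-1,1]$ and injectivity radius at least $1$. Then there is a manifold $M^{\sharp}$,
obtained from $M\sqcup(-M)$ by oriented surgeries of dimension $0$, such that
$c(M^{\sharp})\leq C\vol(M)$.
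\end{proposition}

Before proving the proposition we give two lemmas. The first is standard (compare
[GL]).

\begin{lemma}
If $[M^{\prime},u^{\prime}]=[M,u]$ in $\Omega_{n}(B\pi)$, then there is a cobordism $W$
between $M$ and $M^{\prime}$ such that $(W,M)$ is $2$-connected.
\end{lemma}

\begin{proof}
Take a bordism $W\rightarrow B\pi$ and make it connected. The homomorphism
$\pi_{1}(W)\rightarrow\pi$ is onto. Its kernel is normally generated by finitely many
elements, since $\pi$ is finitely presented. We kill them by surgeries on circles,
preserving the spin structure if there is one. Then $\pi_{1}(M)\rightarrow\pi_{1}(W)$ is
an isomorphism. It follows that $\pi_{2}(W,M)$ is the cokernel of
$\pi_{2}(M)\rightarrow\pi_{2}(W)$ and is a finitely generated $\mathbf{Z}[\pi]$-module.

Represent its generators by disjoint embedded $2$-spheres in $W$. In the spin case
their normal bundles are trivial. In the other case some element of $\pi_{2}(M)$ has
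$w_{2}\neq0$, and we make the normal bundles trivial by adding this element where
necessary. Since $\dim W\geq7$, surgeries on these spheres kill $\pi_{2}(W,M)$ without
changing $\pi_{1}(W)$.
\end{proof}

Consider a family of pairs $(X,g)$, where $X$ is a closed Riemannian $n$-manifold and
$g:X\rightarrow\R^{p}$ is a map. We call the family \textit{bounded} if the injectivity
radii have a positive lower bound and if, for each $k$, the $C^{k}$ norms of the
curvature tensors and of the maps $g$ are bounded.

\begin{lemma}
Given a bounded family and numbers $R,\eta>0$, there is a constant $K$ with the
following property. For every $(X,g)$ in the family there is a generic map
$f:X\rightarrow\R^{p}$ with $|f-g|<\eta$ which has at most $K\vol(X)$ full sets of
diameter at most $R$.
\end{lemma}

\begin{proof}
We first prove a local assertion.

\smallskip

(\textbf{A}) Given a bounded family, an integer $r$ and $\varepsilon>0$, there are
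$K^{\prime}$, $r^{\prime}$, $\varepsilon^{\prime}>0$ and a sequence of constants $b_{k}$ with
the following property. For each $(X,g)$ in the family and each $x\in X$ there is a map
$a:X\rightarrow\R^{p}$ supported in $B(x,3R)$ such that

(i) $\Vert a\Vert_{C^{r}}<\varepsilon$, and $\Vert a\Vert_{C^{k}}\leq b_{k}$ for all $k$,

(ii) every generic map which is $\varepsilon^{\prime}$-close to $g+a$ in the
$C^{r^{\prime}}$ norm on $B(x,3R)$ has at most $K^{\prime}$ full sets contained in
$B(x,2R)$.

\smallskip

By the Cheeger--Gromov compactness theorem and the Arzel\`{a}--Ascoli theorem, the
triples $(X,x,g)$ form a precompact set in the pointed $C^{\infty}$ topology. It
therefore suffices to find the constants for the triples in some neighborhood of a
given limit triple $(X_{0},x_{0},g_{0})$.

Choose compact submanifolds of codimension $0$ with
\[
\overline{B(x_{0},2R)}\subset\Int A_{0},\quad A_{0}\subset\Int A_{1},\quad
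A_{1}\subset\Int A_{2},\quad A_{2}\subset B(x_{0},3R).
\]
Extend $g_{0}|A_{2}$ to the double of $A_{2}$, and approximate the extension by a generic
map $g_{1}$. Put $a=\chi\cdot(g_{1}-g_{0})$, where $\chi$ is a fixed function which is $1$
on $A_{1}$ and is supported in $\Int A_{2}$. We may assume that
$\Vert a\Vert_{C^{r}}<\varepsilon/2$.

A map which is close to $g_{1}$ on $A_{1}$ coincides on $A_{0}$ with a map of the double
which is close to $g_{1}$. By (G4) and Lemma 2.1 it has no more full sets in
$\Int A_{0}$ than $g_{1}$ has altogether. For the triples near $(X_{0},x_{0},g_{0})$, we
transport $a$ by the embeddings of $A_{2}$ which define the pointed topology. This
proves (\textbf{A}).

Now choose a maximal $R$-separated subset of $X$. Its cardinality is at most a constant
times $\vol(X)$. Divide it into $q$ classes so that two points of one class are at
distance at least $6R$. The number $q$ depends only on the family and on $R$.

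For $i=1,\ldots,q$, apply (\textbf{A}) to the family of maps obtained so far, and add the
perturbations at all points of the $i$-th class. Their supports are disjoint, so the new
family is again bounded. At the $i$-th step we take
\[
r_{i}\geq r_{1}^{\prime},\ldots,r_{i-1}^{\prime},\qquad
\varepsilon_{i}\leq2^{-i-1}\min(\eta,\varepsilon_{1}^{\prime},\ldots,
\varepsilon_{i-1}^{\prime}).
\]
Let $f$ be a sufficiently close generic approximation of the final map. Then
$|f-g|<\eta$, and (ii) applies to $f$ at every point $x$ of the separated set. Every set
of diameter at most $R$ lies in one of the balls $B(x,2R)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition 6.1]
By [BMR] and [CGT] we may replace the metric by a uniformly bi-Lipschitz one for which
each covariant derivative of the curvature is uniformly bounded and the injectivity
radius has a uniform positive lower bound. By [BDG] (see also [CDMW]), $M$ is uniformly
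bi-Lipschitz to a simplicial complex $P$ made of unit simplices, with a uniformly
bounded number of simplices at each vertex. We identify $M$ with $P$. The number of
simplices is at most $C\vol(M)$.

Let $\mathcal{B}$ be the set of barycenters of the $n$-simplices. Choose a uniform $r>0$
such that $4r$ is less than the injectivity radius and each ball $B(b,4r)$,
$b\in\mathcal{B}$, lies in its simplex. Fix a smooth function $\lambda(s)$ which is
$s^{2}-r^{2}$ for $s\leq2r$, positive for $s>r$, and constant for $s\geq3r$. Put
\[
M^{\sharp}=\{(x,y)\in M\times\R\mid
y^{2}=\lambda(\operatorname{dist}(x,\mathcal{B}))\}.
\]
This is the double of $M^{\circ}=M\setminus\bigcup_{b}B(b,r)$, so it is obtained from
$M\sqcup(-M)$ by oriented surgeries of dimension $0$. The induced metric has uniform
bounds on the curvature, on its derivatives and on the injectivity radius, and
$\vol(M^{\sharp})\leq C\vol(M)$.

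Let $g_{0}$ be the composition
\[
M^{\sharp}\rightarrow M^{\circ}\rightarrow P^{(n-1)}\rightarrow
\Delta^{n-1}\subset\R^{n-1}.
\]
The first map is the projection. The second is the radial retraction from the
barycenters onto the $(n-1)$-skeleton. The third is linear on the barycentric
subdivision and sends the barycenter of each $i$-simplex to the $i$-th vertex of the
standard simplex $\Delta^{n-1}$. The map $g_{0}$ is uniformly Lipschitz.

Let $O_{0},\ldots,O_{n-1}$ be the open stars of the vertices of $\Delta^{n-1}$. The inverse
image of $O_{i}$ in $P^{(n-1)}$ is a disjoint union of open stars of the barycentric
subdivision. The part of $M^{\sharp}$ over one $n$-simplex has uniformly bounded
diameter, because its two sheets are joined inside that simplex. Hence there is a
uniform $R$ such that all components of the sets $g_{0}^{-1}(O_{i})$ have diameter at most
$R$.

Choose a uniform $\eta>0$ such that every subset of $\Delta^{n-1}$ of diameter at most
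$4\eta$ lies in some $O_{i}$. Using a partition of unity at a small uniform scale, we find
a smooth map $g$ with $|g-g_{0}|<\eta$ and with each $C^{k}$ norm uniformly bounded. The
pairs $(M^{\sharp},g)$ form a bounded family which depends only on $n$.

Let $f:M^{\sharp}\rightarrow\R^{n-1}$ be given by Lemma 6.3. Since $|f-g_{0}|<2\eta$, each
fiber of $f$ lies in some $g_{0}^{-1}(O_{i})$. So every component of a fiber has diameter at
most $R$. Distinct rigid components contain distinct full sets, and we conclude that
$c(f)\leq K\vol(M^{\sharp})\leq C\vol(M)$.
\end{proof}

\begin{remark}
Suppose that $M$ is not spin but its universal covering is. In order to apply Theorem
0.1 by the argument of Lemma 6.2, one needs a bordism over $B\pi$ whose class $w_{2}$ is
induced from $B\pi$. The copy $-M$ with its constant map does not satisfy this condition.
This is the only reason why these manifolds are excluded from Theorem 0.2.
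\end{remark}

\end{document}
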